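\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propt}[thm]{Property}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\WD}{\mathit{WD}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
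\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{The local converse theorem for root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field. We prove that an $N$-dimensional discrete Langlands parameter of a classical group over $F$ is determined by a family of signs, namely the central root numbers of its twists by the irreducible parameters of the opposite parity and of dimension at most $N$. The range of twists is optimal for orthogonal, symplectic and unramified unitary groups. The main step is a linear independence theorem for the root numbers of $\GL_N\times\GL_N$. We obtain it by using the Weil representation to compute a twisted trace on the Gelfand--Graev representation. As applications, we reduce the test to an explicit finite set of twists and extend it to local fields of positive characteristic.
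\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\QQ_p$, with $p$ arbitrary, and let $E$ be either $F$ or a quadratic extension of $F$. Put $\WD_E=W_E\times\SL_2(\CC)$. As in \cite[\S3]{GGP}, a representation of $\WD_E$ has \emph{sign} $+1$ if it is orthogonal ($E=F$) or conjugate-orthogonal ($E\ne F$). It has sign $-1$ if it is symplectic or conjugate-symplectic, respectively. A \emph{discrete parameter of sign $b$} is a direct sum of pairwise non-isomorphic irreducible representations of sign $b$. These are the parameters of the discrete series of classical groups.

Fix a non-trivial additive character $\psi$ of $E$, trivial on $F$ when $E\neq F$. If $\phi$ and $\rho$ have opposite signs, then the root number $\e(\phi\otimes\rho)=\e(\frac12,\phi\otimes\rho,\psi)$ is $\pm1$. These are the signs that govern the branching laws of Gan, Gross and Prasad \cite{GGP}. We consider the converse problem for them: how large must the twists $\rho$ be for the signs to determine $\phi$?

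\begin{thm}[Local Converse Theorem for root numbers]\label{thm:main}
Let $\phi$ and $\phi'$ be discrete parameters of dimension $N$ and sign $b$. If $E=F$, assume that $\det\phi=\det\phi'$. Suppose that
\[
\e(\phi\otimes\rho)=\e(\phi'\otimes\rho)
\]
for every irreducible representation $\rho$ of $\WD_E$ of sign $-b$ with $\dim\rho\le N$. Then $\phi\simeq\phi'$.
\end{thm}

To restate this for groups, let $H$ be one of the following quasi-split groups over $F$, the split $\SO_2$ being excluded. We take $E\ne F$ exactly in the unitary case.
\[
\begin{array}{c|cccc}
H&\SO_{2n+1}&\Sp_{2n}&\SO_{2n}&\mathrm U_n\\ \hline
N&2n&2n+1&2n&n\\
b&-1&+1&+1&(-1)^{n-1}\\
r(H)&2n&2n&2n&n
\end{array}
\]

\begin{thm}[Local Converse Theorem for root numbers of classical groups]\label{thm:groups}
Let $\pi_1$ and $\pi_2$ be discrete series representations of $H(F)$. Suppose that
\[
\e(\tfrac12,\pi_1\times\tau,\psi)=\e(\tfrac12,\pi_2\times\tau,\psi)
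\]
for every discrete series representation $\tau$ of $\GL_r(E)$, $1\le r\le r(H)$, whose parameter has sign $-b$. Then $\pi_1$ and $\pi_2$ lie in the same $L$-packet. If both are generic for the same Whittaker datum, then $\pi_1\simeq\pi_2$. Here packets and root numbers are defined through \cite{Ar,Mok}, and representations of $\SO_{2n}(F)$ are taken up to conjugation by $\mathrm O_{2n}(F)$.
\end{thm}

The usual local converse theorems start from the functions $s\mapsto\gamma(s,\pi\times\tau,\psi)$, with no duality condition on $\tau$. For $\GL_N$, Henniart \cite{He93} showed that twists of rank less than $N$ suffice. Chai \cite{Ch} and Jacquet--Liu \cite{JL} lowered the rank to $\lfloor N/2\rfloor$. Versions for classical groups are due, among others, to Jiang--Soudry \cite{JS}, Zhang \cite{Zh} and Morimoto \cite{Mo}. Central values alone have been used to detect distinction; see \cite{MO} and the references there. Theorem~\ref{thm:main} uses only (conjugate) self-dual twists, and only one sign from each. In exchange it needs twists of larger rank, and this cannot be avoided.

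\begin{thm}[Optimality]\label{thm:sharp}
Assume that $E=F$ and $N$ is even, or that $E/F$ is an unramified quadratic extension. For each $b=\pm1$ there are non-isomorphic irreducible representations $\phi,\phi'$ of $W_E$ of dimension $N$ and sign $b$, with equal determinants if $E=F$, such that $\e(\phi\otimes\rho)=\e(\phi'\otimes\rho)$ for all $\rho$ of sign $-b$ with $\dim\rho<N$.
\end{thm}

Adding the determinant to the orthogonal examples gives examples for $\Sp_{2n}$. So $r(H)$ cannot be lowered, except possibly for ramified unitary groups.

The content of Theorem~\ref{thm:main} lies in the bound on $\dim\rho$. Indeed, an irreducible $\phi$ which is trivial on $\SL_2(\CC)$ is easily recognized by the twist $\phi^\vee\otimes S_2$ of dimension $2N$. For symplectic parameters with $N=2$, the theorem follows from the formula of Tunnell and Saito \cite{Tu,Sa}. We are not aware of an earlier formulation, or solution, of the problem for general $N$.

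The closest work in higher rank is that of Waldspurger \cite{Wa12} and Beuzart-Plessis \cite{BP}. They express the root numbers of $\GL_N\times\GL_m$, for $N-m$ odd, as integrals of twisted characters. The values of the character of $\GL_N$ at regular elements enter their formulas only when $m>N$, whereas the optimal bound calls for $m=N$. Our main step is the following theorem on that case.

Let $\theta(g)={}^t(g^c)^{-1}$, where $c$ generates $\Gal(E/F)$. A representation $\pi$ of $\GL_N(E)$ is \emph{$\theta$-stable} if $\pi\circ\theta\simeq\pi$. It is \emph{$\theta$-elliptic} if it is parabolically induced from $\delta_1\otimes\dots\otimes\delta_t$, where the $\delta_i$ are pairwise non-isomorphic $\theta$-stable discrete series.

\begin{thm}[Linear independence of root numbers]\label{thm:lin}
Let $\pi_1,\dots,\pi_r$ be pairwise non-isomorphic $\theta$-stable irreducible tempered representations of $\GL_N(E)$, and let $c_1,\dots,c_r\in\CC$. Suppose that
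\[
\sum_{i=1}^r c_i\,\e(\tfrac12,\pi_i\times\sigma,\psi)=0
\]
for every $\theta$-stable irreducible tempered representation $\sigma$ of $\GL_N(E)$. Then $c_i=0$ whenever $\pi_i$ is $\theta$-elliptic.
\end{thm}

The proof goes as follows. The tensor product of $\pi$ with the Weil representation $L^2(E^N)$ is the Gelfand--Graev representation, whatever $\pi$ is. The action of $\theta$ on this tensor product does depend on $\pi$, through a multiplier given by $\gamma$-factors. We take the trace of this action against a function supported on elliptic elements. Computed on the tensor product, the trace gives the twisted character of $\pi$ times a Gauss integral. Computed on the Gelfand--Graev representation, it has a cyclicity property which shows that it sees only the values of the multiplier at $\theta$-stable points. These values are the root numbers.

\begin{rem}
\begin{enumerate}
\item The idea of relating root numbers to twisted characters by computing a trace in two ways is Waldspurger's \cite{Wa12}. The extension of the Weil representation to the twisted group also appears in the trace formula of Le \cite[\S7]{Le} for the twisted Gan--Gross--Prasad problem. We use neither formula, and we need no spectral expansion of our trace.
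\item The endoscopic classification is used only for the statement and the deduction of Theorem~\ref{thm:groups}.
\end{enumerate}
\end{rem}

Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:weil} we identify the multiplier, and in Section~\ref{sec:trace} we construct and compute the trace. Theorems~\ref{thm:lin}, \ref{thm:main} and \ref{thm:sharp} are proved in Section~\ref{sec:proof}. Section~\ref{sec:app} contains Theorem~\ref{thm:groups}, the reduction to finitely many twists and the case of positive characteristic. A lemma on the Bernstein center is proved in Appendix~\ref{sec:local}.

\subsection{Notations}
\begin{itemize}
\item $\fo$, $\varpi$, $q$, $|\cdot|$ : the ring of integers, a uniformizer, the order of the residue field and the normalized absolute value of $E$
\item $S_a$ : the $a$-dimensional irreducible representation of $\SL_2(\CC)$
\item $G=\GL_N(E)$ and $K_0=\GL_N(\fo)$
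\item $x^*={}^tx^c$ : the conjugate transpose of a matrix $x$
\item $E^N$ : the space of row vectors, with the $\psi$-self-dual measure, and $v_0=(0,\dots,0,1)$
\item $P$ : the stabilizer of $v_0$ in $G$
\item $U$ : the upper triangular unipotent subgroup, with the character $\psi_U(u)=\psi(\sum_iu_{i,i+1})$
\item $P_I=M_IU_I$, for $I\subset\{1,\dots,N-1\}$ : the standard parabolic subgroup whose unipotent radical $U_I$ contains exactly the simple root groups indexed by $I$
\item $\omega_\sigma$, $\sigma^\vee$ : the central character and the contragredient of $\sigma$
\item $\mathsf R$ : right translation
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use freely the local Langlands correspondence for general linear groups, which preserves the local factors of pairs \cite{HT,He00}.

\subsection{Root numbers}
For a representation $\rho$ of $\WD_E$ put $\rho^\theta=(\rho^c)^\vee$, and call $\rho$ $\theta$-stable if $\rho^\theta\simeq\rho$. An irreducible $\theta$-stable representation has exactly one sign, and signs multiply under tensor products. The representations $\mathbb H(\tau)=\tau\oplus\tau^\theta$ are called \emph{hyperbolic}; they have both signs. A $\theta$-stable representation is a sum of irreducible $\theta$-stable ones and a hyperbolic one. If $\phi$ has sign $b$, then
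\[
\phi=\phi_\an\oplus\mathbb H(\tau)
\]
for a unique discrete parameter $\phi_\an$ of sign $b$, possibly zero \cite[\S\S3--4]{GGP}.

For $M=\bigoplus_aM_a\otimes S_a$, with $M_a$ a representation of $W_E$, the root number is
\begin{equation}\label{eq:eps}
\e(M)=\e(M,\psi)=\prod_a\e(M_a,\psi)^a\det(-\mathrm{Fr}\mid M_a^{I_E})^{a-1},
\end{equation}
where $I_E$ is the inertia group. We need the following facts from \cite[\S5]{GGP} and \cite{De76}.

\begin{propt}\label{prop:eps}\
\begin{enumerate}
\item Replacing $\psi(x)$ by $\psi(tx)$ multiplies $\e(M)$ by $\det M(t)$. If $\mu$ is the unramified quadratic character, then $\e(M\otimes\mu)=(-1)^{a(M)+n(\psi)\dim M}\e(M)$, where $a(M)$ and $n(\psi)$ are the conductor exponents.
\item $\e(\mathbb H(\tau))$ equals $\det\tau(-1)$ if $E=F$, and $1$ if $E\ne F$.
\item If $E\ne F$ and $M$ has sign $+1$, then $\e(M)=1$.
\item If $M,M'$ are orthogonal representations of $W_F$ with finite image and with the same dimension and determinant, then $\e(M)/\e(M')=(-1)^{w_2(M)-w_2(M')}$. Here $w_2\in H^2(F,\ZZ/2)=\ZZ/2$ is the second Stiefel--Whitney class.
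\end{enumerate}
\end{propt}

Twists which are hyperbolic, or of the same sign as $\phi$, carry almost no information.

\begin{lem}\label{lem:same}
Let $\phi_1,\phi_2$ have the same dimension and the same sign $b$, and the same determinant if $E=F$. Assume that their irreducible constituents are $\theta$-stable. Put $r(\rho)=\e(\phi_1\otimes\rho)/\e(\phi_2\otimes\rho)$.
\begin{enumerate}
\item If $\rho$ is hyperbolic, then $r(\rho)=1$.
\item There is $\kappa=\pm1$, equal to $1$ if $E\ne F$, such that $r(\rho)=\kappa^{\dim\rho}$ for all irreducible $\rho$ of sign $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Property~\ref{prop:eps}(ii), and part (ii) for $E\ne F$ from Property~\ref{prop:eps}(iii).

Let $E=F$. Then $M=\phi_i\otimes\rho$ is orthogonal. So $M_a^{I_F}$ is orthogonal for odd $a$ and symplectic for even $a$, and all the determinant factors in \eqref{eq:eps} equal $1$. We may therefore restrict to $W_F\times\{1\}$, where $\phi_i$ and $\rho$ have finite image. If $b=-1$, then $\phi_i\otimes\rho$ factors through a product of two symplectic groups. This product is simply connected, so $w_2(\phi_i\otimes\rho)=0$. If $b=+1$, the splitting principle shows that $w_2(\phi_i\otimes\rho)-(\dim\rho)\,w_2(\phi_i)$ depends only on $\rho$, $\dim\phi_i$ and $\det\phi_i$. In both cases Property~\ref{prop:eps}(iv) gives the claim.
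\end{proof}

\subsection{Twisted characters}
Let $G\theta$ be the non-identity component of $G\rtimes\{1,\theta\}$. We write $(G\theta)_{\rm ell}$ for its open subset of strongly regular elliptic elements. Such an element normalizes no proper parabolic subgroup of $G$.

Let $\pi$ be irreducible and $\theta$-stable, and choose $A_\pi\neq0$ with $A_\pi\pi(g)=\pi(\theta(g))A_\pi$. On the strongly regular set, the distribution $f\mapsto\tr(\pi(f)A_\pi)$ is given by a locally constant function $h\mapsto\Theta_\pi(h\theta)$ \cite{Cl}.

\begin{prop}\label{prop:ell}
Let $\pi$ run over the $\theta$-stable irreducible tempered representations of $G$.
\begin{enumerate}
\item The functions $\Theta_\pi$ with $\pi$ $\theta$-elliptic are linearly independent on $(G\theta)_{\rm ell}$.
\item If $\pi$ is not $\theta$-elliptic, then $\Theta_\pi$ vanishes on $(G\theta)_{\rm ell}$.
\end{enumerate}
\end{prop}

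\begin{proof}
If $\pi$ is $\theta$-elliptic, its inducing discrete series has trivial stabilizer in the Weyl group. It is fixed by an element of the twisted Weyl set which acts by inversion on the split center of the Levi subgroup. So $\pi$ is elliptic in the sense of \cite{Wa18}, and (i) follows from the orthogonality relations \cite[Th\'eor\`eme 7.3]{Wa18}.

Otherwise the parameter of $\pi$ has a non-zero hyperbolic summand. The extension of $\pi$ to $G\rtimes\{1,\theta\}$ is then induced from the normalizer of a proper parabolic subgroup, and its character is supported on the conjugates of this normalizer.
\end{proof}

\subsection{Whittaker models and $\gamma$-factors}\label{ss:whit}
Let $\cH=L^2(U\bs G,\psi_U)$ be the Gelfand--Graev representation, and let $\cH_c$ be its subspace of smooth vectors with compact support modulo $U$.

Let $w$ be the antidiagonal permutation matrix. Put $d=\diag((-1)^{N-1},\dots,-1,1)$ if $E=F$ and $d=1$ otherwise, and let $J=wd$. The automorphism $g\mapsto J\theta(g)J^{-1}$ preserves $U$ and $\psi_U$, and carries $P_I$ to $P_{N-I}$. For a function $\xi$ on $G$ set
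\[
\xi^\natural(g)=\xi(J\theta(g)).
\]
Then $\natural$ is a unitary operator on $\cH$, and $\natural\circ\mathsf R(g)=\mathsf R(\theta(g))\circ\natural$.

The Weil representation of $G$ on the Schwartz space $\cS(E^N)$ is given by $(g\Phi)(v)=|\det g|^{1/2}\Phi(vg)$. The Fourier transform
\[
\Phi^\natural(v)=\int_{E^N}\Phi(v')\psi(v'v^*)\,dv'
\]
satisfies $(g\Phi)^\natural=\theta(g)\Phi^\natural$.

Let $\pi$ be irreducible and tempered, with Whittaker model $\cW(\pi,\psi)$. Normalize the right invariant measure on $U\bs P$ so that
\begin{equation}\label{eq:meas}
\int_{U\bs G}\varphi(g)|\det g|\,dg=\int_{E^N}\int_{U\bs P}\varphi(pg_v)\,dp\,dv,\qquad\text{where } v_0g_v=v .
\end{equation}
By \cite{Be}, the integral $\pair{W,W'}=\int_{U\bs P}W\overline{W'}$ converges and defines a $G$-invariant inner product on $\cW(\pi,\psi)$. Hence
\[
\iota:\cW(\pi,\psi)\otimes\cS(E^N)\to\cH,\qquad \iota(W\otimes\Phi)(g)=W(g)\Phi(v_0g)|\det g|^{1/2},
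\]
is a $G$-equivariant isometry. The restrictions $W|_P$ include all smooth $\psi_U$-equivariant functions with compact support modulo $U$ \cite{GK}. By induction in stages, the image of $\iota$ therefore contains $\cH_c$.

Let $\sigma$ be irreducible and generic, and let $W'\in\cW(\sigma^\vee,\psi^{-1})$. Put
\[
Z(s,\xi,W')=\int_{U\bs G}\xi(g)W'(g)|\det g|^{s-1/2}\,dg .
\]

\begin{propt}\label{prop:RS}\
\begin{enumerate}
\item For $\xi$ in the image of $\iota$, the integral converges for $\operatorname{Re}s\gg0$ and is rational in $q^{-s}$. Moreover,
\[
Z\big(1-s,\iota(W^\natural\otimes\Phi^\natural),W'^\natural\big)=\omega_\sigma(-1)^{N-1}\gamma(s,\pi\times\sigma^\vee,\psi)\,Z\big(s,\iota(W\otimes\Phi),W'\big).
\]
\item The $\gamma$-factor is multiplicative in $\sigma$, so it depends only on the cuspidal support of $\sigma$.
\item If $\sigma$ is tempered, then $L(s,\pi\times\sigma^\vee)$ is holomorphic for $\operatorname{Re}s>0$.
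\item If $\xi\in\cH_c$ and $\int_{U\bs G}\xi W'=0$ for all $\sigma$ and $W'$, then $\xi=0$.
\end{enumerate}
\end{propt}

Parts (i)--(iii) are proved in \cite{JPSS83}. The identity in (i) becomes the functional equation of \cite[Theorem 2.7]{JPSS83} after the substitution $g\mapsto dg^c$. Other conventions change its right side by powers of $\omega_\pi(-1)$ and $\omega_\sigma(-1)$, which would not affect our arguments. Part (iv) is \cite[Lemme 3.2]{JPSS81}.

\subsection{The Bernstein center}\label{ss:center}
Fix a principal congruence subgroup $K\subset K_0$; it is $\theta$-stable. Let $\Omega$ be the union of the finitely many components of the variety of cuspidal supports which carry a representation with non-zero $K$-fixed vectors. Let $\fz$ be its ring of regular functions. An element $z\in\fz$ acts on the $K$-fixed vectors of every smooth representation through a central element of the Hecke algebra $C_c(K\bs G/K)$ \cite{BD}. Put $z^\theta(\sigma)=z(\sigma\circ\theta)$. On $\cH^K$ we have
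\begin{equation}\label{eq:comm}
\natural\circ z^\theta=z\circ\natural .
\end{equation}

Let $\cT$ be the set of irreducible tempered representations with cuspidal support in $\Omega$. These are generic, hence determined by their cuspidal supports. So we may regard $\cT$ as a subset of $\Omega$. It is the image of finitely many compact tori, and is therefore compact. We write $\|\cdot\|$ for the supremum norm on $\cT$. Since $U$ is amenable, $\cH$ is weakly contained in $L^2(G)$. Thus
\begin{equation}\label{eq:norm}
\text{the operator norm of $z$ on $\cH^K$ is at most $\|z\|$.}
\end{equation}

Passing to Hermitian duals defines an antilinear involution of $\fz$, which restricts to complex conjugation on $\cT$. Fix a finite set of generators $a_1,\dots,a_l$ of $\fz$ which is stable under this involution and under $\theta$. For $R\ge1$ let $\fz_R$ be the span of the monomials of degree at most $R$ in the $a_j$.

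\section{$\gamma$-factors and the Weil representation}\label{sec:weil}

The function $\sigma\mapsto\gamma(\frac12,\pi\times\sigma^\vee,\psi)$ is not regular on $\Omega$, and its polar divisor may meet $\cT$. We therefore enlarge $\fz$.

\begin{defn}
For $u\in C(\cT)$ put $d_R(u)=\min_{z\in\fz_R}\|u-z\|$. Let $\cA$ be the set of $u$ such that $d_R(u)=O(R^{-B})$ for every $B>0$.
\end{defn}

This is an algebra, stable under $\theta$ and under complex conjugation. By \eqref{eq:norm}, the action of $\fz$ on $\cH^K$ extends to $\cA$, with the same bound on norms.

\begin{lem}\label{lem:inv}
If $u\in\cA$ has no zero on $\cT$, then $1/u\in\cA$.
\end{lem}

\begin{proof}
Since $1/u=\bar u/|u|^2$, we may assume that $u$ is real and $0<2t\le u\le1$. For large $R$ choose $z\in\fz_R$ with $\|u-z\|=d_R(u)\le t$. Then $\|1-z\|\le1-t$. The element $z'=\sum_{j<R}(1-z)^j$ lies in $\fz_{R^2}$, and
\[
\|z'-1/u\|\le\|z'-1/z\|+\|1/z-1/u\|\le t^{-1}(1-t)^R+t^{-2}d_R(u).\qedhere
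\]
\end{proof}

For the rest of this section, $\pi$ is a $\theta$-stable irreducible tempered representation. Put $X=q^{1/2-s}$, and expand at $X=\infty$:
\[
\Gamma(X,\sigma):=\omega_\sigma(-1)^{N-1}\gamma(s,\pi\times\sigma^\vee,\psi)=\sum_kz_k(\sigma)X^k\qquad(\sigma\in\Omega).
\]
For $\sigma\in\cT$ set $z_\pi(\sigma)=\Gamma(1,\sigma)$.

\begin{lem}\label{lem:zpi}\
\begin{enumerate}
\item Each $z_k$ lies in $\fz$, the series $\sum_kz_k$ converges to $z_\pi$ uniformly on $\cT$, and $z_\pi\in\cA$.
\item $(z_\pi z_\pi^\theta)^2=1$.
\item If $\sigma\in\cT$ is $\theta$-stable, then $z_\pi(\sigma)=\omega_\sigma(-1)^{N-1}\e(\frac12,\pi\times\sigma^\vee,\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
A component of $\Omega$ is the quotient of a torus of unramified characters, with coordinates $x_i$, by a finite group $\Delta$. By multiplicativity, $\Gamma$ is a product $\prod_ir_i(x_iX)$ on this torus, where the $r_i$ are fixed rational functions. Write $r_i(X)$ as a Laurent polynomial divided by a polynomial in $X^{-1}$ with constant term $1$. Multiplying the total denominator by its conjugates under $\Delta$, we obtain
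\[
\Gamma=A/B,\qquad A\in\fz[X^{\pm1}],\quad B\in1+X^{-1}\fz[X^{-1}].
\]
Hence $z_k=0$ for $k\gg0$, and $z_k\in\fz_{C(|k|+1)}$ for a constant $C$.

For $\sigma\in\cT$, Property~\ref{prop:RS}(iii) gives
\[
\Gamma(X,\sigma)=\zeta X^n\,\frac{\prod_j(1-\alpha_jq^{-1/2}X)}{\prod_j(1-\beta_jq^{-1/2}X^{-1})},\qquad |\zeta|=1,\quad|\alpha_j|,|\beta_j|\le1 .
\]
Each product has at most $N^2$ factors. The integer $n$ is bounded on $\cT$, because conductors do not change under unramified twists of the inducing discrete series. Cauchy's estimate on $|X|=q^{-1/4}$ now gives $\|z_k\|=O(q^{k/4})$. This proves (i).

As $\pi$ is $\theta$-stable and $\psi\circ c=\psi^{\pm1}$, we have $z_\pi^\theta(\sigma)=\pm\gamma(\frac12,\pi^\vee\times\sigma,\psi^{-1})$. So (ii) follows from the identity $\gamma(s,\pi\times\sigma^\vee,\psi)\gamma(1-s,\pi^\vee\times\sigma,\psi^{-1})=1$. If $\sigma$ is also $\theta$-stable, then $L(\frac12,\pi^\vee\times\sigma)=L(\frac12,\pi\times\sigma^\vee)$, and this value is finite and non-zero. This gives (iii).
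\end{proof}

By uniqueness of Whittaker models, $W\mapsto W^\natural$ preserves $\cW(\pi,\psi)$. From now on we take this map as $A_\pi$. Define an operator $\cF_\pi$ on the image of $\iota$ by
\[
\cF_\pi\,\iota(W\otimes\Phi)=\iota(W^\natural\otimes\Phi^\natural).
\]
It satisfies $\cF_\pi\mathsf R(g)=\mathsf R(\theta(g))\cF_\pi$. The next proposition is the functional equation written as an identity of operators.

\begin{prop}\label{prop:mult}
For $\xi\in\cH_c^K$ we have $\cF_\pi\xi=(z_\pi\xi)^\natural$.
\end{prop}

\begin{proof}
We may assume that $\xi$ is supported where $|\det|=q^{-m}$. Define $\eta\in\cH^K$ by $\eta^\natural=\cF_\pi\xi$, and let $\eta_j$ be the part of $\eta$ supported where $|\det|=q^{-j}$.

If $\iota(W\otimes\Phi)$ is non-zero at a point of $\diag(t_1,\dots,t_N)K_0$, then $|t_i/t_{i+1}|$ and $|t_N|$ are bounded above in terms of $W$ and $\Phi$. It follows that $\eta_j\in\cH_c^K$, and that $\eta_j=0$ for $j\gg0$.

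Let $\sigma$ be generic with cuspidal support in $\Omega$, and let $W'\in\cW(\sigma^\vee,\psi^{-1})$. A change of variables gives $Z(1-s,\eta^\natural,W'^\natural)=Z(s,\eta,W')$ for $\operatorname{Re}s\ll0$. So Property~\ref{prop:RS}(i) reads
\[
\sum_jX^j\int_{U\bs G}\eta_jW'=\Gamma(X,\sigma)\,X^m\int_{U\bs G}\xi W'\qquad(|X|\gg0).
\]
Comparing coefficients, we get
\[
\int\eta_{m+k}W'=z_k(\sigma)\int\xi W'=\int(z_k\xi)W' .
\]
If the cuspidal support of $\sigma$ is not in $\Omega$, the first and last integrals both vanish. By Property~\ref{prop:RS}(iv), $\eta_{m+k}=z_k\xi$. Summing over $k$ and using Lemma~\ref{lem:zpi}(i), we obtain $\eta=z_\pi\xi$.
\end{proof}

\section{A twisted trace on the Gelfand--Graev representation}\label{sec:trace}

In this section we fix a function $f\in C_c(K\bs G/K)$ with $(\supp f)\theta\subset(G\theta)_{\rm ell}$. We consider the bounded operator
\[
T=\mathsf R(f)\circ\natural
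\]
on $\cH^K$. Constants may depend on $K$ and $f$. The operator $T$ need not be of trace class, but we can sum its diagonal entries in a particular basis.

\subsection{Construction of the trace}
Let $Y$ be the set of double cosets $y\in U\bs G/K$ which support a non-zero element of $\cH^K$. Choose a unit vector $e_y\in\cH^K$ supported on $y$. The $e_y$ form an orthonormal basis of $\cH^K$.

Define $\lambda(y)\in\ZZ^N$ by $y\subset U\varpi^{\lambda(y)}K_0$, where $\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_N})$. Put
\[
|y|=\max_i|\lambda_i(y)|,\qquad \nu_i(y)=\lambda_i(y)-\lambda_{i+1}(y).
\]
There are $O(R^N)$ elements $y$ with $|y|\le R$. For $y\in Y$, the character $\psi_U$ is trivial on $U\cap\varpi^{\lambda(y)}K\varpi^{-\lambda(y)}$. Hence the $\nu_i$ are bounded below on $Y$.

The following lemma says that, near infinity, the Bernstein center does not move partial flags. Its proof is given in Appendix~\ref{sec:local}.

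\begin{lem}\label{lem:local}
There is a constant $C_1$ with the following property. If $z\in\fz_R$ and $\pair{ze_y,e_{y'}}\ne0$, then
\begin{enumerate}
\item $|\lambda_i(y)-\lambda_i(y')|\le C_1R$ for all $i$;
\item $P_Iy=P_Iy'$ whenever $\nu_i(y)\ge C_1R$ for all $i\in I$.
\end{enumerate}
\end{lem}

In contrast, ellipticity forces $T$ to move every symmetric partial flag.

\begin{lem}\label{lem:move}
There is a constant $C_2$ with the following property. If $\pair{Te_y,e_{y'}}\ne0$, then
\begin{enumerate}
\item $|\lambda_i(y)+\lambda_{N+1-i}(y')|\le C_2$ for all $i$;
\item $P_Iy\ne P_Iy'$ whenever $I$ is non-empty and $I=N-I$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Te_y(g')=\int_Gf(h)e_y(J\theta(g'h))\,dh$. So there are $g'\in y'$ and $h\in\supp f$ such that $g:=J\theta(g'h)$ lies in $y$. As $\supp f$ is compact, (i) follows.

Suppose that $g'=xgk$ with $x\in P_I$ and $k\in K$. In $G\rtimes\{1,\theta\}$ we then have $g=(J\theta)\,xg\,(kh\theta)$, that is,
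\[
kh\theta=g^{-1}x^{-1}(J\theta)^{-1}g .
\]
If $I=N-I$, then $J\theta$ normalizes $P_I$, so $kh\theta$ normalizes $g^{-1}P_Ig$. But $kh\in\supp f$, so $kh\theta$ is elliptic. Hence $I$ is empty.
\end{proof}

\begin{lem}\label{lem:triple}
There is a constant $C$ with the following property. If $a,a'\in\fz_R$ and
\[
\pair{a'e_y,e_{y'}}\,\pair{Te_{y'},e_{y''}}\,\pair{ae_{y''},e_y}\ne0,
\]
then $|y|$, $|y'|$ and $|y''|$ are at most $CR$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local}(i), the vectors $\lambda(y)$, $\lambda(y')$, $\lambda(y'')$ differ by $O(R)$. Lemma~\ref{lem:move}(i) then gives
\begin{equation}\label{eq:sym}
\lambda_i(y)+\lambda_{N+1-i}(y)=O(R),\qquad\text{and hence}\qquad\nu_i(y)-\nu_{N-i}(y)=O(R).
\end{equation}
Suppose that some $\nu_i(y)$ exceeds a sufficiently large multiple of $R$. Then $\nu_i$ and $\nu_{N-i}$ are at least $C_1R$ at both $y$ and $y''$. For $I=\{i,N-i\}$, Lemma~\ref{lem:local}(ii) gives $P_Iy'=P_Iy=P_Iy''$. This contradicts Lemma~\ref{lem:move}(ii).

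The $\nu_i$ are also bounded below, so $\nu_i(y)=O(R)$ for all $i$. Together with \eqref{eq:sym}, this gives $|y|=O(R)$.
\end{proof}

\begin{prop}\label{prop:D}
For $u\in\cA$ the series
\[
D(u)=\sum_{y\in Y}\pair{Tue_y,e_y}
\]
converges absolutely. Moreover, $D(u^\theta u')=D(uu')$ for all $u,u'\in\cA$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:triple} with $a=1$, we have $\pair{Tze_y,e_y}=0$ if $z\in\fz_R$ and $|y|>CR$. Hence $\pair{Tue_y,e_y}=O(d_R(u))$ for $|y|>CR$. The terms of the series thus decay faster than any power of $|y|$, and it converges absolutely. We also get, for $z\in\fz_R$,
\begin{equation}\label{eq:cont}
|D(u)-D(z)|\le O(R^N)\,\|u-z\|+\sum_{|y|>CR}|\pair{Tue_y,e_y}| .
\end{equation}

Let $a,a'\in\fz$. Since $a$ commutes with $\mathsf R(f)$, \eqref{eq:comm} gives $Ta^\theta=aT$. Therefore
\[
D(a^\theta a')=\sum_y\pair{aTa'e_y,e_y}=\sum_{y,y',y''}\pair{a'e_y,e_{y'}}\pair{Te_{y'},e_{y''}}\pair{ae_{y''},e_y}.
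\]
The triple sum is finite by Lemma~\ref{lem:triple}. Summing over $y$ and $y'$ first, we obtain $\sum_{y''}\pair{Ta'ae_{y''},e_{y''}}=D(aa')$.

For general $u,u'$, let $a,a'\in\fz_R$ be best approximations to them. Then $a^\theta a'$ and $aa'$ lie in $\fz_{2R}$, and they approximate $u^\theta u'$ and $uu'$ to within $O(R^{-B})$ for every $B$. Now apply \eqref{eq:cont} and let $R\to\infty$.
\end{proof}

\subsection{The trace and root numbers}

\begin{prop}\label{prop:spec}
Let $\pi_1,\dots,\pi_r$ be $\theta$-stable irreducible tempered representations, and let $u=\sum_ic_iz_{\pi_i}$. If $u(\sigma)=0$ for every $\theta$-stable $\sigma\in\cT$, then $D(u)=0$.
\end{prop}

\begin{proof}
Let $\cI$ be the ideal of $\cA$ generated by the elements $a-a^\theta$ with $a\in\cA$. By Proposition~\ref{prop:D}, $D$ vanishes on $\cI$. We show that $u\in\cI$.

By Lemma~\ref{lem:zpi}(ii), $z_{\pi_i}^4\equiv1\pmod{\cI}$. So the subalgebra of $\cA/\cI$ generated by the $z_{\pi_i}$ is a quotient of $\CC[(\ZZ/4)^r]$, and hence a finite product of copies of $\CC$. Consequently there is a polynomial $Q$ with $Q(0)=1$ and $uQ(u)\in\cI$. Put
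\[
u_1=|Q(u)|^2+\sum_{j=1}^l|a_j-a_j^\theta|^2\in\cA .
\]
Then $uu_1\in\cI$. If $\sigma\in\cT$ is $\theta$-stable, the first term equals $1$ at $\sigma$. If it is not, then $\sigma$ and $\sigma\circ\theta$ are distinct points of $\Omega$, and the sum over $j$ is positive at $\sigma$. So $u_1$ has no zero on $\cT$. By Lemma~\ref{lem:inv} it is invertible in $\cA$, and $u\in\cI$.
\end{proof}

\subsection{The trace and twisted characters}

\begin{prop}\label{prop:geom}
For every $\theta$-stable irreducible tempered $\pi$,
\[
D(z_\pi)=\int_{E^N}\Big(\int_Gf(h)\,|\det h|^{1/2}\,\Theta_\pi(h\theta)\,\psi(vh^*v^*)\,dh\Big)dv,
\]
and the outer integral converges absolutely.
\end{prop}

\begin{proof}
Put $S=\mathsf R(f)\cF_\pi$. By Proposition~\ref{prop:mult}, $Tz_\pi e_y=Se_y$. We compute the kernel of $S$.

For $v,v'\in E^N$ let
\[
f_{v,v'}(h)=f(h)|\det h|^{1/2}\psi(v'h^*v^*).
\]
The map $(v,v')\mapsto f_{v,v'}\in C_c^\infty(G)$ is locally constant. For $\xi=\iota(W\otimes\Phi)$ the definitions give
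\begin{equation}\label{eq:S}
S\xi(g)=|\det g|^{1/2}\int_{E^N}\Phi(v')\,\big[\pi(f_{v_0g,v'})A_\pi W\big](g)\,dv' .
\end{equation}
Choose an orthonormal basis $(W_j)$ of $\cW(\pi,\psi)$ which contains a basis of the fixed vectors of each principal congruence subgroup. Define
\[
\mathsf k(g,g')=|\det gg'|^{1/2}\sum_j\big[\pi(f_{v_0g,v_0g'})A_\pi W_j\big](g)\,\overline{W_j(g')} .
\]
Only finitely many $j$ contribute when $v_0g$ and $v_0g'$ stay in a compact subset of $E^N$. In particular $\mathsf k$ is locally constant. By the invariance of the inner product, $\int_{U\bs P}W(pg')\overline{W_j(pg')}\,dp=\pair{W,W_j}$ for every $g'$. So \eqref{eq:meas} and \eqref{eq:S} yield
\[
S\xi(g)=\int_{U\bs G}\mathsf k(g,g')\xi(g')\,dg'
\]
for all $\xi$ in the image of $\iota$, and in particular for all $\xi\in\cH_c$.

The function $\mathsf k$ transforms under $U\times U$ by $\psi_U\otimes\psi_U^{-1}$, so it is determined by this identity. Since $\mathsf R(k)S=S=S\mathsf R(k)$ for $k\in K$, it is right $K$-invariant in both variables. Hence $\mathsf k(g,g)$ is constant on each double coset in $U\bs G/K$, and it vanishes on those outside $Y$. For $y\in Y$ we get
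\[
\pair{Se_y,e_y}=\int_{U\bs y}\mathsf k(g,g)\,dg .
\]
By Proposition~\ref{prop:D}, $\mathsf k(g,g)$ is therefore absolutely integrable over $U\bs G$, with integral $D(z_\pi)$. Applying \eqref{eq:meas} once more, we find
\[
D(z_\pi)=\int_{E^N}\sum_j\pair{\pi(f_{v,v})A_\pi W_j,W_j}\,dv=\int_{E^N}\tr\big(\pi(f_{v,v})A_\pi\big)\,dv .
\]
The proposition now follows from the definition of $\Theta_\pi$.
\end{proof}

\section{The proof}\label{sec:proof}

\subsection{Linear independence}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Put $\Theta=\sum_ic_i\Theta_{\pi_i}$. By Proposition~\ref{prop:ell}, it is enough to show that $\Theta$ vanishes on $(G\theta)_{\rm ell}$.

Write $\psi=\psi_F\circ\ell$, where $\psi_F$ is a character of $F$ and $\ell:E\to F$ is $F$-linear. For $h\in G$, let $Q_h(v)=\ell(vh^*v^*)$. This is a quadratic form on the $F$-vector space $E^N$. It is non-degenerate when $h$ is a scalar $t$ with $\ell(t^c)\neq0$. Its discriminant is a polynomial in $h$, so it is non-degenerate for $h$ in a dense open set. Since $\Theta$ is locally constant, it suffices to prove that $\Theta(h_0\theta)=0$ when $h_0\theta\in(G\theta)_{\rm ell}$ and $Q_{h_0}$ is non-degenerate.

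Choose $K$ so small that every $h\in Kh_0K$ has the following properties:
\begin{itemize}
\item $h\theta\in(G\theta)_{\rm ell}$ and $\Theta(h\theta)=\Theta(h_0\theta)$;
\item $Q_h$ is carried to $Q_{h_0}$ by an $F$-linear automorphism of $E^N$ which preserves $\fo^N$.
\end{itemize}
The second can be arranged because the orbit of a non-degenerate quadratic form under an open subgroup of the general linear group is open.

Apply Section~\ref{sec:trace} to the characteristic function $f$ of $Kh_0K$, and put $u=\sum_ic_iz_{\pi_i}$. By the hypothesis and Lemma~\ref{lem:zpi}(iii), $u$ vanishes at the $\theta$-stable points of $\cT$. So $D(u)=0$ by Proposition~\ref{prop:spec}. On the other hand, Proposition~\ref{prop:geom} gives
\begin{align*}
D(u)&=|\det h_0|^{1/2}\,\Theta(h_0\theta)\lim_{m\to\infty}\int_{Kh_0K}\int_{p^{-m}\fo^N}\psi_F(Q_h(v))\,dv\,dh\\
&=|\det h_0|^{1/2}\,\Theta(h_0\theta)\,\vol(Kh_0K)\lim_{m\to\infty}\int_{p^{-m}\fo^N}\psi_F(Q_{h_0}(v))\,dv .
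\end{align*}
The last limit is a positive multiple of the Weil index of $\psi_F\circ Q_{h_0}$, which has absolute value $1$ \cite{We}. Hence $\Theta(h_0\theta)=0$.
\end{proof}

\subsection{The converse theorem}
We prove a version of Theorem~\ref{thm:main} without the discreteness assumption. By Property~\ref{prop:eps}(ii), root numbers see at most the dimension of $\tau$ and the value $\det\tau(-1)$ in a summand $\mathbb H(\tau)$. So only $\phi_\an$ can be recovered in general.

\begin{thm}\label{thm:general}
Let $\phi$ and $\phi'$ be representations of $\WD_E$ of dimension $N$ and sign $b$, with equal determinants if $E=F$. Suppose that $\e(\phi\otimes\rho)=\e(\phi'\otimes\rho)$ for every irreducible $\rho$ of sign $-b$ with $\dim\rho\le N$. Then $\phi_\an\simeq\phi'_\an$.
\end{thm}

\begin{proof}
Write $\phi=\phi_\an\oplus\mathbb H(\tau)$ and $\phi'=\phi'_\an\oplus\mathbb H(\tau')$. We may assume that $n:=\dim\phi_\an$ is positive and that $m:=\dim\tau'-\dim\tau\ge0$. Put
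\[
\phi_1=\phi_\an,\qquad\phi_2=\phi'_\an\oplus\mathbb H(\mathbf 1^{\oplus m}).
\]
These have dimension $n$ and satisfy the assumptions of Lemma~\ref{lem:same}. Let $r(\rho)$ be as in that lemma. For $\theta$-stable $\rho$, Property~\ref{prop:eps}(ii) gives
\[
\frac{\e(\phi\otimes\rho)}{\e(\phi'\otimes\rho)}=r(\rho)\,\frac{\e\big(\mathbb H(\tau\oplus\mathbf 1^{\oplus m})\otimes\rho\big)}{\e\big(\mathbb H(\tau')\otimes\rho\big)}=r(\rho)\,\kappa'^{\,\dim\rho}.
\]
Here $\kappa'=\det\tau(-1)\det\tau'(-1)$ if $E=F$, and $\kappa'=1$ otherwise. Thus $r(\rho)=\kappa'^{\,\dim\rho}$ for irreducible $\rho$ of sign $-b$ and dimension at most $n$.

We claim that $r$ is constant on the $\theta$-stable representations of dimension $n$. Such a representation is a sum of irreducible ones of either sign and a hyperbolic one, and $r$ is multiplicative. If $E\ne F$, Lemma~\ref{lem:same} and the previous paragraph show that $r=1$ on each summand. If $E=F$, they give a sign $\kappa_0$ such that $r(\rho)=\kappa_0^{\dim\rho}$ on the orthogonal irreducible summands. The other summands have even dimension, and $r=1$ on them. So $r=\kappa_0^n$, which proves the claim.

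Let $\pi_1,\pi_2$ be the representations of $\GL_n(E)$ with parameters $\phi_1,\phi_2$. They are tempered and $\theta$-stable, and $\pi_1$ is $\theta$-elliptic. By the claim, $\e(\frac12,\pi_1\times\sigma,\psi)$ and $\e(\frac12,\pi_2\times\sigma,\psi)$ are proportional as functions of the $\theta$-stable tempered representation $\sigma$. Theorem~\ref{thm:lin} forces $\pi_1\simeq\pi_2$. Hence $\phi_2\simeq\phi_1$ is multiplicity free. So $m=0$ and $\phi_\an\simeq\phi'_\an$.
\end{proof}

Theorem~\ref{thm:main} is the case $\phi=\phi_\an$, $\phi'=\phi'_\an$.

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We choose an extension $L/E$ of degree $N$ and a subfield $L_0\supset F$ such that $L/L_0$ is unramified quadratic. If $E=F$, let $L/F$ be unramified of degree $N$. If $E\ne F$, let $L_0/F$ be totally ramified of degree $N$ and put $L=L_0E$. Let $L'$ be the Galois closure of $L/F$, and fix $e\in L^\times$ with $\Tr_{L/L_0}e=0$.

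\emph{Step 1: a character in general position.} Let $g\in\Gal(L'/E)$ with $g\notin\Gal(L'/L)$. We claim that the image of $x\mapsto\Tr_{L'/L}(x-gx)$ is not contained in $L_0$. If $E\ne F$, the map is non-zero and $E$-linear, and $L_0$ contains no $E$-line. If $E=F$, then $L'=L$, and an element of $\Gal(L/F)$ which acts trivially on $L/L_0\simeq eL_0$ is trivial. This proves the claim.

Let $U^1_{L'}$ be the group of principal units. By the claim, the homomorphism
\[
U^1_{L'}\to L^\times/L_0^\times,\qquad x\mapsto N_{L'/L}(x/gx),
\]
has infinite image. The characters of $L^\times/L_0^\times$ which kill this image form a subgroup of infinite index. No group is a finite union of subgroups of infinite index. So there is a character $\chi$ of $L^\times/L_0^\times$ which kills none of these images.

Regard $\chi$ as a character of $W_L$. By class field theory, its restriction to the wild inertia group $\mathcal P$ of $L'$ has stabilizer $W_L$ in $W_E$. In particular it has $N$ distinct conjugates under $W_E$.

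\emph{Step 2: the parameters.} Let $\mu$ be the unramified quadratic character of $L^\times$. Relative to $L/L_0$, the character $\chi$ has sign $+1$ and $\mu$ has sign $-1$. If $b=-1$, we replace $\chi$ by $\chi\mu$. The group $L^\times/L_0^\times U_L^1$ is cyclic of order at least $3$, so it has a non-trivial character $\eta$ which is a square. Since $e^2\in L_0$, we have $\eta(e)=1$. Put
\[
\phi=\Ind_{W_L}^{W_E}\chi,\qquad\phi'=\Ind_{W_L}^{W_E}\chi\eta .
\]
Induction preserves signs, so both have sign $b$. By Step 1 and Clifford theory they are irreducible. They are not isomorphic, because $W_L$ acts on their $\chi|_{\mathcal P}$-eigenlines by $\chi$ and $\chi\eta$. If $E=F$, their determinants agree because $\eta$ is trivial on $F^\times$.

\emph{Step 3: the root numbers.} Let $\rho$ have sign $-b$ and dimension less than $N$. Put $M_1=\chi\otimes\rho|_{\WD_L}$ and $M_2=M_1\otimes\eta$. Both have sign $-1$ relative to $L/L_0$. By Step 1, $\rho|_{\mathcal P}$ does not contain $\chi^{-1}|_{\mathcal P}$. So $M_1$ and $M_2$ have no inertia invariants. They agree on the wild inertia group of $L$, and hence $a(M_1)=a(M_2)$.

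Define $\psi_L(x)=\psi(\Tr_{L/E}(ex))$ if $E=F$, and $\psi_L=\psi\circ\Tr_{L/E}$ otherwise. This character is trivial on $L_0$. Inductivity in degree zero, Property~\ref{prop:eps}(i) and $\eta(e)=1$ give
\[
\e(\phi\otimes\rho)/\e(\phi'\otimes\rho)=\e(M_1,\psi_L)/\e(M_2,\psi_L).
\]
By Property~\ref{prop:eps}(iii) for $L/L_0$, we have $\e(M_i\otimes\mu,\psi_L)=1$. So by Property~\ref{prop:eps}(i), the right side is $(-1)^{a(M_1)-a(M_2)}=1$.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By \cite{Ar,Mok} and \cite[\S8]{GGP}, the discrete series $L$-packets of $H(F)$ are indexed by the discrete parameters of dimension $N$ and sign $b$, with a determinant prescribed by $H$ when $E=F$. Symplectic representations have even dimension. So in all four cases, an irreducible $\rho$ of sign $-b$ with $\dim\rho\le N$ has $\dim\rho\le r(H)$. Theorem~\ref{thm:main} now shows that $\pi_1$ and $\pi_2$ have the same parameter. The last assertion holds because a packet has at most one member which is generic for a given Whittaker datum \cite{At}.
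\end{proof}

For supercuspidal representations of $\GL_N(E)$, supercuspidal twists are enough.

\begin{cor}\label{cor:cusp}
In Theorem~\ref{thm:main}, suppose that $\phi$ and $\phi'$ are irreducible and trivial on $\SL_2(\CC)$. Then it suffices to test those $\rho$ which are trivial on $\SL_2(\CC)$.
\end{cor}

\begin{proof}
Let $\rho=\rho_0\otimes S_a$ be irreducible of sign $-b$, with $a\ge2$ and $\dim\rho\le N$. Since $\dim\rho_0<N$, the representation $\phi\otimes\rho_0$ has no inertia invariants. So $\e(\phi\otimes\rho)=\e(\phi\otimes\rho_0)^a$, and likewise for $\phi'$. If $a$ is odd, then $\rho_0$ has sign $-b$ and has been tested. If $a$ is even, apply Lemma~\ref{lem:same}(i) to $\rho_0\oplus\rho_0$.
\end{proof}

\begin{rem}
Irreducibility is needed here. Let $E=F$ with $p$ odd. Let $\mu$ be the unramified quadratic character and $\chi$ a ramified one. Take $\phi=\mathbf 1\oplus\mu$ and $\phi'=\chi\oplus\chi\mu$. For an irreducible symplectic representation $\rho$ of $W_F$, of any dimension, Property~\ref{prop:eps}(i) gives
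\[
\e(\phi\otimes\rho)=(-1)^{a(\rho)}=(-1)^{a(\rho\otimes\chi)}=\e(\phi'\otimes\rho).
\]
So the discrete series twists in Theorem~\ref{thm:groups} cannot in general be replaced by supercuspidal ones.
\end{rem}

Next we reduce to finitely many signs. The \emph{depth} of a representation of $\WD_E$ is the largest slope, in the upper numbering, of its restriction to $W_E$. There are only finitely many irreducible $\theta$-stable representations of bounded dimension and depth.

\begin{cor}\label{cor:finite}
Let $\phi$ and $\phi'$ have dimension $N$, sign $b$, equal determinants and depth at most $t$. Suppose that $\e(\phi\otimes\rho)=\e(\phi'\otimes\rho)$ for every irreducible $\rho$ of sign $-b$, dimension at most $N$ and depth at most $2t$. Then $\phi_\an\simeq\phi'_\an$.
\end{cor}

\begin{proof}
Let $\rho=\rho_0\otimes S_a$ be irreducible of depth greater than $2t$. By \cite[Th\'eor\`eme 4.6]{DH}, there is $x\in E^\times$ such that $\e(V\otimes\rho_0)=\det V(x)$ for every virtual representation $V$ of $W_E$ of dimension $0$ whose constituents have depth at most $t$. Take $V=(\phi-\phi')|_{W_E}$, which has trivial determinant. Neither $\phi\otimes\rho$ nor $\phi'\otimes\rho$ has inertia invariants, so \eqref{eq:eps} gives $\e(\phi\otimes\rho)=\e(\phi'\otimes\rho)$. Now apply Theorem~\ref{thm:general}.
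\end{proof}

\begin{cor}\label{cor:charp}
Corollary~\ref{cor:finite} also holds when $F$ is a non-archimedean local field of any positive characteristic and $E/F$ is separable of degree at most $2$.
\end{cor}

\begin{proof}
We use Deligne's theory of close fields \cite[Th\'eor\`eme 2.8 and \S3.7]{De84}. For every $m\geq 1$ there are a $p$-adic field $F'$ and an isomorphism $W_F/I_F^m\simeq W_{F'}/I_{F'}^m$ which respects Frobenius classes and the upper ramification filtrations. It preserves the root numbers of virtual representations of dimension $0$ and trivial determinant. These do not depend on an additive character.

Take $m$ so large that $I_F^m$ lies in $W_E$ and acts trivially on every representation of $W_E$ of depth at most $2t$. Then $E$ corresponds to an extension $E'/F'$. The representations of $\WD_E$ and $\WD_{E'}$ of depth at most $2t$ correspond bijectively, compatibly with dimensions, signs, determinants and depths.

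For such a $\rho$, the quotient $\e(\phi\otimes\rho)/\e(\phi'\otimes\rho)$ is the root number of $\Ind_{\WD_E}^{\WD_F}((\phi-\phi')\otimes\rho)$. This virtual representation has dimension $0$ and trivial determinant. By \eqref{eq:eps}, the quotient is therefore unchanged on passing to $F'$. So the hypothesis of Corollary~\ref{cor:finite} holds over $F'$, and its conclusion transfers back to $F$.
\end{proof}

\appendix
\section{The Bernstein center near infinity}\label{sec:local}

We prove Lemma~\ref{lem:local}. It is an elementary form of the known principle that the Gelfand--Graev representation looks parabolically induced near infinity; compare the theory of asymptotics in \cite[\S5]{SV}.

We first treat a fixed $a\in\fz$. Let $\varphi\in C_c(K\bs G/K)$ be the function through which $a$ acts. We claim that
\begin{equation}\label{eq:const}
\int_{U_I}\varphi(g'^{-1}ng)\,dn=0\qquad\text{unless } g'\in P_IgK .
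\end{equation}
Indeed, on a representation parabolically induced from a smooth representation $V$ of $M_I$, the Bernstein center of $G$ acts by endomorphisms induced from endomorphisms of $V$ \cite[\S2.4]{BDK}. Apply this to $C_c^\infty(U_I\bs G)$, which is induced from $C_c^\infty(M_I)$. We see that $a$ sends the characteristic function of $U_IgK$ to a function supported in $P_IgK$. The value of this function at $g'$ is a positive multiple of the integral in \eqref{eq:const}. This proves the claim.

Now let $y,y'\in Y$, with representatives $g\in\varpi^\lambda K_0$ and $g'\in\varpi^{\lambda'}K_0$. The number $\pair{ae_y,e_{y'}}$ is a non-zero multiple of
\begin{equation}\label{eq:kernel}
\int_U\varphi(g'^{-1}ug)\psi_U(u)\,du .
\end{equation}
Suppose that it is non-zero. For $u$ in the support of the integrand, the upper triangular matrix $\varpi^{-\lambda'}u\varpi^\lambda$ lies in the compact set $K_0(\supp\varphi)K_0$. Its diagonal part is $\varpi^{\lambda-\lambda'}$, so $\lambda-\lambda'$ is bounded. Then $\varpi^{-\lambda}u\varpi^\lambda$ is bounded too, and hence $|u_{i,i+1}|=O(q^{-\nu_i(y)})$.

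So there is a constant $C_0$, depending only on $a$, with two properties. First, $|\lambda_i-\lambda_i'|\le C_0$ for all $i$. Second, $\psi(u_{i,i+1})=1$ on the support of the integrand whenever $\nu_i(y)\ge C_0$. If $\nu_i(y)\ge C_0$ for all $i\in I$, then \eqref{eq:kernel} equals
\[
\int_{U\cap M_I}\psi_U(u)\int_{U_I}\varphi(g'^{-1}nug)\,dn\,du ,
\]
and \eqref{eq:const} gives $P_Iy=P_Iy'$.

Finally, choose $C_0$ which works for all the generators $a_1,\dots,a_l$. Let $z\in\fz_R$ with $\pair{ze_y,e_{y'}}\neq0$. Then there is a chain $y=y_0,y_1,\dots,y_n=y'$ with $n\le R$, such that for each $j<n$ we have $\pair{ae_{y_j},e_{y_{j+1}}}\ne0$ for some generator $a$. Along the chain each $\lambda_i$ changes by at most $C_0R$. If $\nu_i(y)\ge3C_0R$ for all $i\in I$, then $\nu_i(y_j)\ge C_0$ for all $j$ and all $i\in I$. So $P_Iy_j$ does not depend on $j$. This proves Lemma~\ref{lem:local} with $C_1=3C_0$.\qed

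\begin{thebibliography}{JPSS83}

\bibitem[Ar13]{Ar}
J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. \textbf{61} (2013).

\bibitem[At17]{At}
H. Atobe, \emph{On the uniqueness of generic representations in an $L$-packet}, Int. Math. Res. Not. (2017), no. 23, 7051--7068.

\bibitem[Be84]{Be}
J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-Archimedean case)}, Lecture Notes in Math. \textbf{1041} (1984), 50--102.

\bibitem[BD84]{BD}
J. Bernstein (r\'edig\'e par P. Deligne), \emph{Le ``centre'' de Bernstein}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann (1984), 1--32.

\bibitem[BDK86]{BDK}
J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 180--192.

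\bibitem[BP14]{BP}
R. Beuzart-Plessis, \emph{Expression d'un facteur epsilon de paire par une formule int\'egrale}, Canad. J. Math. \textbf{66} (2014), 993--1049.

\bibitem[Ch19]{Ch}
J. Chai, \emph{Bessel functions and local converse conjecture of Jacquet}, J. Eur. Math. Soc. \textbf{21} (2019), 1703--1728.

\bibitem[Cl87]{Cl}
L. Clozel, \emph{Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. \textbf{39} (1987), 149--167.

\bibitem[De76]{De76}
P. Deligne, \emph{Les constantes locales de l'\'equation fonctionnelle de la fonction $L$ d'Artin d'une repr\'esentation orthogonale}, Invent. Math. \textbf{35} (1976), 299--316.

\bibitem[De84]{De84}
P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann (1984), 119--157.

\bibitem[DH81]{DH}
P. Deligne and G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. \textbf{64} (1981), 89--118.

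\bibitem[GGP12]{GGP}
W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.

\bibitem[GK75]{GK}
I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations, Halsted (1975), 95--118.

\bibitem[HT01]{HT}
M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. \textbf{151} (2001).

\bibitem[He93]{He93}
G. Henniart, \emph{Caract\'erisation de la correspondance de Langlands locale par les facteurs $\varepsilon$ de paires}, Invent. Math. \textbf{113} (1993), 339--350.

\bibitem[He00]{He00}
G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

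\bibitem[JL18]{JL}
H. Jacquet and B. Liu, \emph{On the local converse theorem for $p$-adic $\GL_n$}, Amer. J. Math. \textbf{140} (2018), 1399--1422.

\bibitem[JPSS81]{JPSS81}
H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981), 199--214.

\bibitem[JPSS83]{JPSS83}
H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[JS03]{JS}
D. Jiang and D. Soudry, \emph{The local converse theorem for $\SO(2n+1)$ and applications}, Ann. of Math. \textbf{157} (2003), 743--806.

\bibitem[Le25]{Le}
N. H. Le, \emph{The local twisted Gan--Gross--Prasad conjecture for $\GL(V)/\mathrm U(V)$}, arXiv:2504.21002.

\bibitem[MO18]{MO}
N. Matringe and O. Offen, \emph{Gamma factors, root numbers, and distinction}, Canad. J. Math. \textbf{70} (2018), 683--701.

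\bibitem[Mok15]{Mok}
C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no. 1108.

\bibitem[Mor18]{Mo}
K. Morimoto, \emph{On the irreducibility of global descents for even unitary groups and its applications}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6245--6295.

\bibitem[Sa93]{Sa}
H. Saito, \emph{On Tunnell's formula for characters of $\GL(2)$}, Compositio Math. \textbf{85} (1993), 99--108.

\bibitem[SV17]{SV}
Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Tu83]{Tu}
J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\bibitem[Wa12]{Wa12}
J.-L. Waldspurger, \emph{Calcul d'une valeur d'un facteur $\varepsilon$ par une formule int\'egrale}, Ast\'erisque \textbf{347} (2012), 1--102.

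\bibitem[Wa18]{Wa18}
J.-L. Waldspurger, \emph{La formule des traces locale tordue}, arXiv:1205.1100; published in C. M{\oe}glin and J.-L. Waldspurger, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1198.

\bibitem[We64]{We}
A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Zh18]{Zh}
Q. Zhang, \emph{A local converse theorem for $\Sp_{2r}$}, Math. Ann. \textbf{372} (2018), 451--488.

\end{thebibliography}
\end{document}
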